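# Goldstone and Higgs branches beyond the Gaussian approximation: comparing quantum Klein-Gordon and Bose-Hubbard fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the excitations of a relativistic Bose gas, described by the quantized cubic Klein-Gordon field on a spatial lattice, at arbitrary interaction strength, temperature and dimension. No expansion around a condensate is made. We prove that, for large speed of light $c$, the exact spectrum of the field has two branches. The lower one is the exact spectrum of the non-relativistic lattice gas. The upper (Higgs) one is the exact spectrum of a mobile impurity, coupled to that gas twice as strongly as the bosons are to each other. The error in local real-time correlation functions is of order $c^{-2}$, uniformly in the volume, and this order is optimal. We compute the center and width of the Higgs line and show that a nonzero order parameter forces a nonzero width, contrary to the Gaussian prediction. At zero temperature we bound the Higgs threshold from both sides. Finally, we apply these results to the effective action of the superfluid-Mott transition.

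## I. Introduction

A superfluid breaks a $U(1)$ symmetry, and its order parameter can oscillate in phase and in modulus. These excitations are known as Goldstone and Higgs modes [1]. In a relativistic Bose gas, Gaussian fluctuations around the condensate have a gapless and a gapped branch [2,3]. Faccioli and Salasnich [4] compared them with the spectrum of the Gross-Pitaevskii equation. With $\hbar=k_B=1$, their relativistic spectrum can be written as

$$
\omega_\pm^2=\frac{\Delta^2}{2}+\Delta(\varepsilon_k+\mu)\pm\Delta\sqrt{\frac{\Delta^2}{4}+\Delta(\varepsilon_k+\mu)+\mu^2}. \tag{1}
$$

Here $\Delta=2\mu_r$ is twice the relativistic chemical potential, $\mu$ plays the role of the non-relativistic one, and $\varepsilon_k$ is the kinetic energy. For $\Delta\simeq2mc^2\to\infty$,

$$
\omega_-\to\sqrt{\varepsilon_k(\varepsilon_k+2\mu)},\qquad \omega_+-\Delta\to\varepsilon_k+\mu, \tag{2}
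$$

so the lower branch becomes the Bogoliubov spectrum.

Corrections to this picture have been studied at one loop [5–7] and by self-consistent resummation at weak coupling [8]; see also the recent review [9]. The non-relativistic limit has been proved for classical fields that decay at infinity [10], where the doubled particle-antiparticle coupling already appears, and for two quantum particles in one dimension [11]. It has also been worked out for the integrable sinh-Gordon model [12]. For finitely many degrees of freedom it is the limit underlying the Daubechies-Klauder path integral [13]. To our knowledge, no earlier result controls both branches of the interacting quantum field at finite density in an arbitrarily large volume.

In this paper we obtain such a result, with a spatial lattice as ultraviolet regulator. We first study the non-relativistic dynamics. We then treat the relativistic gas through its partition function and its equation of motion. The main result, Eqs. (29)–(31), replaces Eq. (2) by a statement valid at every coupling, in both the normal and the superfluid phase. It identifies the Higgs branch with a Bose polaron [14] and leads to the exact properties (32), (33) and (36).

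We use three known methods: the energy-entropy balance [15], the local Schrieffer-Wolff transformation [16,17], and Lieb-Robinson bounds for bosons obtained by truncating occupation numbers [18–20]. The many-body bounds of Refs. [16,17] concern bounded interactions, while the rotating-wave bound of Ref. [21] concerns one bosonic mode. Here the terms to be eliminated are both unbounded and extensive. We control them by proving moment bounds for the relativistic Gibbs state that are uniform in the volume and in $c$.

In the last part we apply the results to the effective action near the superfluid-Mott transition, which was also considered in Ref. [4].

## II. Interacting bosons: non-relativistic case

### A. Particles, antiparticles and a mobile impurity

Let $\Lambda$ be a periodic cubic lattice in $D$ dimensions, with side $L\ge3$ and graph distance $d$. Each site carries a particle mode $a_x$ and an antiparticle mode $b_x$. We set

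$$
n_x=a_x^\dagger a_x,\quad \bar n_x=b_x^\dagger b_x,\quad \bar N=\sum_x\bar n_x,\quad \mathcal N_x=1+n_x+\bar n_x .
$$

The one-body operator $h=-J\nabla^2-\mu$ has eigenvalues $\varepsilon_k-\mu$, with $\varepsilon_k=2J\sum_i(1-\cos k_i)$. The quantized Gross-Pitaevskii field on $\Lambda$ has the Bose-Hubbard Hamiltonian

$$
H=\sum_{x,y}h_{xy}a_x^\dagger a_y+\frac U2\sum_xn_x(n_x-1)-j\sum_x(a_x+a_x^\dagger), \tag{3}
$$

where $J,U>0$ and $j\ge0$ is a symmetry-breaking source. We also need $H_0=\Delta\bar N+H_2$, with

$$
H_2=H+\sum_{x,y}h_{xy}b_x^\dagger b_y+\sum_x\Big[2Un_x\bar n_x+\frac U2\bar n_x(\bar n_x-1)\Big]. \tag{4}
$$

In the sector $\bar N=0$ we have $H_0=H$. In the sector $\bar N=1$ we have $H_0=\Delta+H_I$, where

$$
H_I=H+h+2U\sum_xn_x\,|x\rangle\langle x| . \tag{5}
$$

This describes one mobile impurity, with position states $|x\rangle$ and kinetic term $h$, immersed in the gas.

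At temperature $T\ge0$ we define

$$
\mathcal E=J+U+|\mu|+j+T,\qquad \kappa=\mathcal E/U, \tag{6}
$$

and we take $\mathcal E=1$ unless it is displayed.

A *local monomial at $x$* is a product of ladder operators within a fixed distance of $x$. The constants $C,s$ may change from line to line. They depend only on $D$, on the degrees and ranges of the monomials, and on indices such as $p,q$. They never depend on $L$, $\Delta$, $t$ or the parameters in Eq. (6).

Operators act by left multiplication on Hilbert-Schmidt operators $\Psi$, such as square roots of density matrices. We write $\|\Psi\|$ for the Hilbert-Schmidt norm and $\|\Psi\|_p=\max_z\|\mathcal N_z^p\Psi\|$. The notation $X=O_*(\theta)$ means that for every integer $p\ge0$ there are constants $C,s,p'$ such that

$$
\|X\Psi\|_p\le C\theta\,(1+|t|)^s\|\Psi\|_{p'}. \tag{7}
$$

Such bounds multiply under products. Local monomials are $O_*(1)$, by Hölder's inequality for the commuting operators $\mathcal N_z$.

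At fixed $L$, the Hamiltonians $H$, $H_0$ and the relativistic one below are confining polynomials in the ladder operators. Their evolutions preserve Schwartz space and their Gibbs states have Schwartz kernels. These standard facts justify the algebraic manipulations.

### B. Propagation bounds from the equation of motion

The following two estimates adapt the approach of Refs. [18–20] to two species and a source.

#### 1. Occupation numbers

We first show that

$$
e^{-itH_0}=O_*(1). \tag{8}
$$

Fix $z_0$, put $\xi=1+|t|$, and define

$$
f_z=e^{-d(z,z_0)/\xi},\qquad F=\xi^{D+2}+\sum_zf_z\mathcal N_z .
$$

Then $\sum_zf_z\le C\xi^D$, and $|f_z-f_w|\le2\xi^{-1}\min(f_z,f_w)$ for neighboring sites.

Only the hopping and source terms fail to commute with $F$. Each of them connects a given occupation state to at most two others and changes $F$ by at most one. As quadratic forms, therefore,

$$
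\pm i[H_0,F^{2p}]\le CF^{2p-1}\Big[\sum_{\langle zw\rangle}|f_z-f_w|(\mathcal N_z+\mathcal N_w)+\sum_zf_z\mathcal N_z^{1/2}\Big]\le\frac C\xi F^{2p}.
$$

The last step uses $\mathcal N_z^{1/2}\le\xi+\mathcal N_z/\xi$. Gronwall's inequality gives

$$
\|\mathcal N_{z_0}^pe^{-itH_0}\Psi\|\le C\|F^p\Psi\|\le C\xi^{(D+2)p}\|\Psi\|_p,
$$

which is Eq. (8). The proof is unchanged if some hopping terms are deleted.

#### 2. Local perturbations

Write $Y_t=e^{itH_0}Ye^{-itH_0}$. For local monomials $X$ at $z$ and $Y$ at $x$, with $r=d(x,z)$, we show that for every $q$

$$
[X,Y_t]=O_*\big((1+r)^{-q}\big). \tag{9}
$$

By Eq. (8) the commutator is $O_*(1)$. Since $\|\Phi\|_p^2\le\|\Phi\|\,\|\Phi\|_{2p}$ and $q$ is arbitrary, it suffices to treat $p=0$. We may also assume $r\ge r_0(1+|t|)^2$ with $r_0$ large, because otherwise $(1+r)^q$ is absorbed into $C(1+|t|)^s$.

Let $M=\lceil\sqrt r\rceil$. For a local monomial $Z$, let $\hat Z=\chi Z\chi$, where $\chi$ projects onto $\mathcal N_w\le M$ for all sites $w$ in its support. If $Z$ has degree $g$, then for every $k$

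$$
\|\hat Z\|_{\rm op}\le CM^{g/2},\qquad \|(Z-\hat Z)\Phi\|\le CM^{-k}\|\Phi\|_{k+g}.
$$

Define $\hat H_0$ by truncating in this way all hopping terms within distance $r$ of $x$. Duhamel's formula and Eq. (8) give

$$
\|(e^{-itH_0}-e^{-it\hat H_0})\Phi\|\le Cr^DM^{-k}(1+|t|)^s\|\Phi\|_{k+2}.
$$

In $XY_t\Psi$ and $Y_tX\Psi$, replace the four factors by their truncated versions, one at a time from left to right. Factors already replaced are bounded by a fixed power of $M$, and the remaining ones are $O_*(1)$. As $k$ is arbitrary, the total error obeys the required bound.

It remains to estimate the truncated commutator. For a set of sites $B$, let $c_B(t)$ be the supremum of $\|[\hat X,e^{it\hat H_0}Oe^{-it\hat H_0}]\|_{\rm op}$ over operators $O$ of norm one supported in $B$. If all bonds touching $B$ are truncated, the Lieb-Robinson recursion [22] reads, for $t\ge0$,

$$
c_B(t)\le c_B(0)+CM\sum_{\text{bonds }B'\text{ touching }B}\int_0^tc_{B'}(u)\,du. \tag{10}
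$$

Negative times are analogous. All other terms of $\hat H_0$ are on-site or act outside $B$. They are removed by the interaction picture and may be unbounded.

Starting from the support of $Y$, we iterate $l=\lfloor r/2\rfloor$ times. We meet only truncated bonds and never reach $X$. The truncated commutator is therefore at most

$$
2\|\hat X\|_{\rm op}\|\hat Y\|_{\rm op}\,\frac{(CM|t|)^l}{l!}.
$$

The last factor is below $2^{-l}$ for large $r_0$, which proves Eq. (9).

Finally, let $X'$ be a local monomial at $w$. By Eq. (9), $[X',[X,Y_t]]$ decays in $d(x,z)$. It also decays in $d(x,w)$: either $X$ and $X'$ commute and can be interchanged, or $d(z,w)\le C$. The geometric mean of the two bounds gives

$$
[X',[X,Y_t]]=O_*\big((1+d(x,z))^{-q}(1+d(x,w))^{-q}\big). \tag{11}
$$

## III. Interacting bosons: relativistic case

### A. Hamiltonian of the Klein-Gordon field

We put the relativistic field $\psi$ of Ref. [4], with mass $m$ and coupling $g$, on a lattice of spacing $\ell$. In terms of $\phi_x=(2\mu_r\ell^D/mc^2)^{1/2}\psi(x)$, and with the source added, its Euclidean action is

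$$
S=\int_0^{1/T}d\tau\Big[\sum_x\Big(\frac{|\partial_\tau\phi_x|^2}{\Delta}+\phi_x^*\partial_\tau\phi_x\Big)+W(\phi)\Big], \tag{12}
$$

$$
W=\sum_{x,y}h_{xy}\phi_x^*\phi_y+\sum_x\Big[\frac U2|\phi_x|^4-2U|\phi_x|^2-j(\phi_x+\phi_x^*)\Big]+\text{const}. \tag{13}
$$

The parameters are

$$
\Delta=2\mu_r,\quad J=\frac{c^2}{2\mu_r\ell^2},\quad U=\frac{g\,m^2c^4}{4\mu_r^2\ell^D},\quad \mu+2U=\frac{\mu_r^2-m^2c^4}{2\mu_r}. \tag{14}
$$

In the non-relativistic limit $\Delta\to\infty$, while $J$, $U$ and $\mu$ have finite limits.

Let $\partial_x=\partial/\partial\phi_x$ and $\bar\partial_x=\partial/\partial\phi_x^*$. Canonical quantization gives, after subtracting the zero-point constant,

$$
H_R=\Delta\bar N+W(\phi),\qquad a_x=\tfrac12\phi_x+\bar\partial_x,\qquad b_x=\tfrac12\phi_x^*+\partial_x . \tag{15}
$$

These are independent bosonic modes, and $\phi_x=a_x+b_x^\dagger$ exactly.

Since ${:}|\phi|^4{:}=|\phi|^4-4|\phi|^2+2$, the constant in Eq. (13) can be chosen so that $W$ is normal ordered. This is the reason for the shift $2U$, which is neglected at Gaussian level. The part of $W$ that commutes with $\bar N$ is then precisely $H_2$. Thus

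$$
H_R=H_0+V,\qquad V=\sum_{r=\pm1,\pm2}V_r,\qquad[\bar N,V_r]=rV_r. \tag{16}
$$

Each $V_r$ is a sum of local monomials with coefficients bounded by $C$.

We denote by $\Gamma$ the Gibbs state of $H_R$ and write $\langle X\rangle={\rm Tr}\,\Gamma X$. At $T=0$, $\Gamma$ is the normalized projector onto the ground space. The reduced state of the particles is $\gamma={\rm Tr}_b\Gamma$. Both states are translation invariant.

### B. Equilibrium properties from the partition function

#### 1. Local occupations

We show that, for every integer $p\ge1$ and $\Delta\ge C$,

$$
\langle\mathcal N_x^p\rangle\le C\kappa^p. \tag{17}
$$

We start from the energy-entropy balance [15]

$$
\langle A^\dagger[H_R,A]\rangle\ge-T\langle[A,A^\dagger]\rangle. \tag{18}
$$

In an eigenbasis with Gibbs weights $w_\alpha$, it follows from $w_\alpha\ln(w_\alpha/w_\beta)\ge w_\alpha-w_\beta$. At $T=0$ it is immediate.

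Drop the site index and set $A_l=a^lb^{p-l}$ and $B_l=a^lb^{p-1-l}$. For any polynomial $f(\phi,\phi^*)$ we have $[a,f]=\bar\partial f$ and $[b,f]=\partial f$. Hence

$$
\sum_{l=0}^p\binom plA_l^\dagger[H_R,A_l]=-p\sum_{l=0}^{p-1}\binom{p-1}lB_l^\dagger\big(\Delta\bar n+Ua^\dagger|\phi|^2\phi+Ub^\dagger|\phi|^2\phi^\dagger\big)B_l+Z. \tag{19}
$$

The remainder $Z$ collects the lower-degree terms of $W$ and the terms with at least two derivatives of $W$. It is a local polynomial of degree at most $2p$, with coefficients bounded independently of $\Delta$.

Because $a^\dagger+b=\phi^\dagger$, the Hermitian part of $a^\dagger|\phi|^2\phi+b^\dagger|\phi|^2\phi^\dagger$ equals $|\phi|^4$ plus terms of degree at most two. By translation invariance, a local monomial of degree at most $2p$ has expectation bounded by $C\langle\mathcal N^p\rangle$. Equations (18) and (19) therefore give

$$
\sum_{l=0}^{p-1}\binom{p-1}l\big\langle B_l^\dagger(\Delta\bar n+U|\phi|^4)B_l\big\rangle\le C_0\langle\mathcal N^p\rangle, \tag{20}
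$$

where $C_0$ depends only on $p$ and $D$.

From $a=\phi-b^\dagger$ we get $\mathcal N\le2|\phi|^2+3\bar n+3$. Choose $M=C_0+1$ and assume $\Delta\ge3M$. Then

$$
\Delta\bar n+U|\phi|^4\ge M(3\bar n+2|\phi|^2)-M^2\kappa\ge M(\mathcal N-3)-M^2\kappa. \tag{21}
$$

We insert this into Eq. (20) and use the identity

$$
\sum_l\binom{p-1}lB_l^\dagger f(\mathcal N)B_l=f(\mathcal N-p+1)\prod_{r=1}^{p-1}(\mathcal N-r).
$$

The result is $M\langle\mathcal N^p\rangle-C\kappa\langle\mathcal N^{p-1}\rangle\le C_0\langle\mathcal N^p\rangle$. Hence $\langle\mathcal N^p\rangle\le C\kappa\langle\mathcal N^{p-1}\rangle$, and Jensen's inequality yields Eq. (17).

#### 2. Grand potential

Let $\Omega$ be the relativistic grand potential and $\mathcal S$ the von Neumann entropy. Define $\Omega_{BH}[\gamma]={\rm Tr}\,\gamma H-T\mathcal S(\gamma)$. Its minimum over all particle states is the Bose-Hubbard grand potential $\Omega_{BH}$.

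Let $|0\rangle$ be the antiparticle vacuum. Using the Bose-Hubbard Gibbs state tensored with $|0\rangle\langle0|$ as a trial state gives $\Omega\le\Omega_{BH}$.

For the opposite bound, put $\bar\rho=\langle\bar n_x\rangle$. Every monomial of $W-H$ has a $b$ on its right or a $b^\dagger$ on its left. Cauchy-Schwarz, Eq. (17) and $U\kappa^{3/2}=\kappa^{1/2}$ give

$$
|\langle W-H\rangle|\le C|\Lambda|\sqrt{\kappa\bar\rho}.
$$

The variational principle for free oscillators gives

$$
\tfrac12\Delta\langle\bar N\rangle-T\mathcal S({\rm Tr}_a\Gamma)\ge|\Lambda|T\ln(1-e^{-\Delta/2T})\ge-2|\Lambda|T^2/\Delta .
$$

By subadditivity of the entropy,

$$
0\le\frac{\Omega_{BH}[\gamma]-\Omega}{|\Lambda|}\le C\sqrt{\kappa\bar\rho}-\frac\Delta2\bar\rho+\frac2\Delta. \tag{22}
$$

Nonnegativity of the right side bounds $\bar\rho$, and maximizing it over $\bar\rho$ bounds the middle term. Restoring units,

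$$
\bar\rho\le C\kappa\frac{\mathcal E^2}{\Delta^2},\qquad \Omega\le\Omega_{BH}\le\Omega_{BH}[\gamma]\le\Omega+C|\Lambda|\kappa\frac{\mathcal E^2}{\Delta}. \tag{23}
$$

Thus the two grand potentials agree to order $c^{-2}$ per site. To the same accuracy, $\gamma$ satisfies the variational principle of the non-relativistic gas.

### C. Elementary excitations from the equation of motion

#### 1. Separation of the two branches

Write $A(t)=e^{itH_R}Ae^{-itH_R}$. From $[H_R,\phi_x]=\Delta b_x^\dagger$ and $[H_R,b_x^\dagger]=\Delta b_x^\dagger+\bar\partial_xW$ we obtain the operator Klein-Gordon equation

$$
\Delta^{-1}\ddot\phi_x-i\dot\phi_x+\bar\partial_xW=0. \tag{24}
$$

Define the positive measure $\sigma$ by $\langle\phi_x^\dagger(t)\phi_x\rangle=\int e^{-i\omega t}\sigma(d\omega)$. Equations (24) and (17) imply

$$
\int\omega^2\Big(1-\frac\omega\Delta\Big)^2\sigma(d\omega)=\langle|\bar\partial_xW|^2\rangle\le C\kappa\mathcal E^2. \tag{25}
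$$

The spectral weight at distance greater than $w$ from both $0$ and $\Delta$ is therefore at most $C\kappa\mathcal E^2/w^2$. We now determine the shape of each branch.

#### 2. Elimination of pair creation

Let $A$ be a local monomial and $Q=\sum_rV_r/r$, so that $[\bar N,Q]=V$. Set $\tilde A_t=A_t-[Q,A_t]/\Delta$. The Jacobi identity gives

$$
i[H_R,\tilde A_t]-\partial_t\tilde A_t=-\frac i\Delta R_t,\qquad R_t=[[H_2,Q],A_t]+[V,[Q,A_t]]. \tag{26}
$$

The operators $Q$, $V$ and $[H_2,Q]$ are sums of local monomials. Summing Eqs. (9) and (11) over sites, with $q>D$, shows that $[Q,A_t]$ and $R_t$ are $O_*(1)$.

Integration of Eq. (26) yields

$$
e^{itH_R}\tilde A_0e^{-itH_R}-\tilde A_t=-\frac i\Delta\int_0^te^{iuH_R}R_{t-u}e^{-iuH_R}\,du .
$$

Multiply on the right by $\Gamma^{1/2}$. Since $\Gamma$ commutes with $H_R$, the integrand has norm $\|R_{t-u}\Gamma^{1/2}\|$. Thus no propagation bound for the relativistic dynamics is needed. Equation (17) now gives

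$$
\|(A(t)-A_t)\Gamma^{1/2}\|\le\frac C\Delta\,[\kappa(1+|t|)]^s. \tag{27}
$$

Apply this to $A^\dagger$ and use Cauchy-Schwarz. For any local monomial $A'$, the difference $\langle A(t)A'\rangle-\langle A_tA'\rangle$ then obeys a bound of the same form.

#### 3. Elimination of antiparticles from the state

Put $O=A_tA'$. Starting from $\Gamma$, let $\Gamma_u$ evolve by independent loss of antiparticles at unit rate:

$$
\frac d{du}{\rm Tr}\,\Gamma_uO=\frac12\sum_z{\rm Tr}\,\Gamma_u\big(b_z^\dagger[O,b_z]+[b_z^\dagger,O]b_z\big). \tag{28}
$$

Loss does not increase the moments of $\mathcal N_z$. Moreover, $\|b_z\Gamma_u^{1/2}\|^2=e^{-u}\bar\rho$ and $\Gamma_u\to\gamma\otimes|0\rangle\langle0|$ as $u\to\infty$.

By Cauchy-Schwarz, the modulus of the right side of Eq. (28) is at most

$$
e^{-u/2}\sqrt{\bar\rho}\,\sum_z\Big(\|[O,b_z]\Gamma_u^{1/2}\|+\|[O^\dagger,b_z]\Gamma_u^{1/2}\|\Big).
$$

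We have $[O,b_z]=[A_t,b_z]A'+A_t[A',b_z]$, and similarly for $O^\dagger$. Equations (9) and (17) bound the sum over $z$ by $C[\kappa(1+|t|)]^s$.

Integrating over $u$ and using Eqs. (23) and (27), we reach the main result. *For any local monomials $A,A'$, at any two sites, there are constants $C,s$, depending only on $D$ and on their degrees and ranges, such that*

$$
\Big|\langle A(t)A'\rangle-{\rm Tr}\big[(\gamma\otimes|0\rangle\langle0|)A_tA'\big]\Big|\le\delta(t)\equiv C\frac{\mathcal E}{\Delta}\big[\kappa(1+\mathcal E|t|)\big]^s . \tag{29}
$$

*This holds for all $L\ge3$, $J,U>0$, $j,T\ge0$, real $\mu$ and $t$, and $\Delta\ge C\mathcal E$.*

For the field itself, conservation of $\bar N$ by $H_0$ gives

$$
\begin{aligned}
\langle\phi_x(t)\phi_y^\dagger\rangle&={\rm Tr}\,\gamma\,e^{itH}a_xe^{-itH}a_y^\dagger+O(\delta),\\
\langle\phi_x(t)\phi_y\rangle&={\rm Tr}\,\gamma\,e^{itH}a_xe^{-itH}a_y+O(\delta),\\
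\langle\phi_x^\dagger(t)\phi_y\rangle&={\rm Tr}\,\gamma\,e^{itH}a_x^\dagger e^{-itH}a_y+e^{-i\Delta t}P_{xy}(t)+O(\delta),
\end{aligned} \tag{30}
$$

where

$$
P_{xy}(t)={\rm Tr}\big[\gamma\,e^{itH}\langle x|e^{-itH_I}|y\rangle\big]. \tag{31}
$$

The lower branch consists of the correlation functions of the interacting non-relativistic gas. The upper branch is the propagator of an impurity with coupling $2U$, shifted in energy by $\Delta$.

## IV. Analysis of the two branches

### A. Accuracy and thermodynamic limit

The Gaussian result (2) follows from Eqs. (30) and (31) by two further approximations. The Bogoliubov approximation for $H$ gives $\omega_-$. Replacing $n_x$ in $H_I$ by the mean-field density $\mu/U$ gives $\omega_+=\Delta+\varepsilon_k+\mu$.

The power of $\Delta$ in Eq. (29) cannot be improved, for any choice of the other parameters. Indeed, stationarity of $\Gamma$ and Eq. (29) at $t=0$ give

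$$
2\Delta\langle a_x^2b_x^2\rangle=\langle[W,a_x^2b_x^2]\rangle=-U\langle(n_x+1)(n_x+2)\rangle+O(1/\Delta).
$$

Hence $|\langle a_x^2b_x^2\rangle|\ge U/(2\Delta)$ for large $\Delta$, whereas this expectation vanishes in $\gamma\otimes|0\rangle\langle0|$.

Now let $\Delta$ and $L$ tend to infinity at any relative rate. By Eq. (17), along a subsequence $\gamma$ converges locally to a translation-invariant state $\gamma_\infty$, together with its local moments and entropies. By subadditivity, the entropy per site of $\gamma_\infty$ is at least the upper limit of that of $\gamma$. Equation (23) then shows that $\gamma_\infty$ minimizes the Bose-Hubbard grand potential per site. It is therefore an equilibrium state.

Deleting the bonds that leave a cube of side $r$ centered at $A$ changes $A_t$ by $O_*(1/r)$. This follows from Duhamel's formula and Eqs. (8) and (9). The Bose-Hubbard and impurity correlation functions in Eq. (30) thus converge to those of $\gamma_\infty$. If the translation-invariant equilibrium state is unique, no subsequence is needed.

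### B. Center and width of the Higgs line

Consider any sequence with $\Delta\to\infty$, allowing also $L\to\infty$ and $j\to0$. We can write

$$
P_{xy}(t)=e^{i\Delta t}\,{\rm Tr}\,(\gamma\otimes|0\rangle\langle0|)[(b_x)_t,b_y^\dagger].
$$

Each time derivative replaces $b_x$ by its commutator with $iH_2$, which is again local. By Eq. (9), $P_{xy}$ and its first three derivatives are uniformly summable in $x-y$ on bounded time intervals. Along a subsequence, its spatial Fourier transform $P_k(t)$ therefore converges together with two derivatives.

By Eq. (29), $P_{xy}(t)$ has the same limit as the positive-definite function $e^{i\Delta t}\langle b_x(t)b_y^\dagger\rangle$. Bochner's theorem gives

$$
\lim P_k(t)=\int e^{-i\omega t}\nu_k(d\omega),
$$

with $\nu_k$ a probability measure. We call $\nu_k$ the Higgs line. Its frequency is measured from $\Delta$.

With $G=H_I-H$, the first two derivatives of $e^{itH}e^{-itH_I}$ at $t=0$ are $-iG$ and $[H,G]-G^2$. The commutator contributes a multiple of ${\rm Tr}\,\gamma[H,\sum_xn_x]$, which is proportional to $j\,{\rm Im}\langle a_x\rangle$. This vanishes because $H_R$ is real in the occupation basis.

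Writing $\rho$ and ${\rm Var}(n)$ for the limiting mean and variance of $n_x$, we obtain

$$
\bar\omega_k\equiv\int\omega\,\nu_k(d\omega)=\varepsilon_k-\mu+2U\rho,\qquad \int(\omega-\bar\omega_k)^2\nu_k(d\omega)=4U^2\,{\rm Var}(n). \tag{32}
$$

These relations hold at every coupling and temperature. In particular, the width does not depend on momentum.

Stationarity gives $\langle b_x^\dagger\rangle=0$, so the order parameter is $\phi_0=\lim\langle\phi_x\rangle=\lim\langle a_x\rangle$. From $a_x=[a_x,n_x-\rho]$ and Cauchy-Schwarz,

$$
|\phi_0|\le\big(\sqrt{\rho+1}+\sqrt\rho\big)\sqrt{{\rm Var}(n)} .
$$

The standard deviation of the line therefore satisfies

$$
2U\sqrt{{\rm Var}(n)}\ge\frac{U|\phi_0|}{\sqrt{1+\rho}}. \tag{33}
$$

Whenever the symmetry is broken, the Higgs line cannot be the single frequency of Eq. (2), even at infinite $c$. This does not exclude a sharp peak carrying part of the weight.

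### C. Threshold at zero temperature

We now set $T=0$ and take the limits in the order $\Delta\to\infty$, $L\to\infty$, $j\to0^+$, along subsequences if necessary. We use positivity in the occupation basis, in the spirit of Ref. [23].

For finite $L$ and $j>0$, the off-diagonal elements of $H$ are nonpositive and connect all occupation states. By the Perron-Frobenius theorem its ground state $\Psi_0$, of energy $E_0$, is unique and strictly positive. By Eq. (23), $\gamma\to|\Psi_0\rangle\langle\Psi_0|$ as $\Delta\to\infty$. Define

$$
G_\lambda=H-E_0+h+\lambda\sum_xn_x|x\rangle\langle x|,
$$

$$
u=|\Lambda|^{-1/2}\sum_x\Psi_0\otimes|x\rangle,\qquad v=|\Lambda|^{-1/2}\sum_xa_x\Psi_0\otimes|x\rangle .
$$

Then $\nu_k$ is a spectral measure of $G_{2U}$, and $\nu_0$ is the one associated with $u$. Also, $(u,v)=\phi_0$ and $\|v\|^2=\rho$.

The commutator $[H,a_x]=-(ha)_x-Un_xa_x+j$ gives the Ward identity

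$$
G_Uv=ju. \tag{34}
$$

The operator $G_U$ has a nonnegative lowest eigenvector, while $u$ and $v$ are strictly positive. Taking the scalar product of that eigenvector with Eq. (34) shows that $G_U>0$. Hence $G_{2U}\ge G_U>0$, and every $\nu_k$ is supported in $[0,\infty)$.

For an upper bound on the threshold, let $\Pi$ be the spectral projector of $G_U$ onto $(0,\sqrt j\,]$. Equation (34) gives

$$
\phi_0=(u,\Pi v)+j\big(u,(1-\Pi)G_U^{-1}u\big)\le\sqrt\rho\,\|\Pi u\|+\sqrt j .
$$

For $I_\lambda(\tau)=(u,e^{-\tau G_\lambda}u)$, with $\tau>0$, this implies

$$
I_U(\tau)\ge e^{-\tau\sqrt j}\,(\phi_0-\sqrt j)_+^2/\rho .
$$

All matrix elements of $e^{-\tau G_0}$ are nonnegative. The Trotter formula therefore expresses $I_\lambda$ as a limit of positive sums of exponentials in $\lambda$. By Cauchy-Schwarz, $I_U^2\le I_0I_{2U}$. Since $G_0u=-\mu u$, we have $I_0=e^{\mu\tau}$.

If $\phi_0>0$ after the limits $L\to\infty$ and $j\to0^+$, we conclude that

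$$
\int e^{-\tau\omega}\nu_0(d\omega)\ge\Big(\frac{\phi_0^2}{\rho}\Big)^2e^{-\mu\tau}\qquad\text{for all }\tau>0. \tag{35}
$$

If $\nu_0$ had no weight in $[0,\mu]$, multiplying by $e^{\mu\tau}$ and letting $\tau\to\infty$ would give a contradiction. Thus, in a symmetry-broken ground state,

$$
0\le\inf{\rm supp}\,\nu_0\le\mu. \tag{36}
$$

Restoring the shift $\Delta$, the limiting Higgs line starts between $2\mu_r$ and $2\mu_r+\mu$. The upper endpoint is the Gaussian gap in Eq. (2), which is thereby a rigorous upper bound at every coupling.

## V. Application: effective action near the Mott transition

The effective action for the superfluid-Mott transition [4,24] is

$$
S=\int d\tau\,d^Dr\,\Big[K_1\psi^*\partial_\tau\psi+K_2|\partial_\tau\psi|^2+K_3|\nabla\psi|^2+c_2|\psi|^2+c_4|\psi|^4\Big]. \tag{37}
$$

Take $K_1,K_2,K_3,c_4>0$; negative $K_1$ is handled by exchanging $\psi$ and $\psi^*$. On a lattice of spacing $\ell$, the substitution $\phi_x=(K_1\ell^D)^{1/2}\psi(x)$ gives Eq. (12), with

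$$
\Delta=\frac{K_1}{K_2},\quad J=\frac{K_3}{K_1\ell^2},\quad U=\frac{2c_4}{K_1^2\ell^D},\quad\mu+2U=-\frac{c_2}{K_1}. \tag{38}
$$

Equations (23) and (29) therefore apply for $K_1/K_2\ge C\mathcal E$, a regime away from the particle-hole symmetric line $K_1=0$. Their constants stay bounded across the transition.

As $K_2\to0$, the gapped excitation becomes a single hole moving through the interacting gas of excess particles. Its line obeys the sum rules (32) on both sides of the transition. In the ordered ground state its threshold lies between $K_1/K_2$ and $K_1/K_2+\mu$. These statements concern the regularized action (37); we make no claim about how accurately it represents the microscopic model.

## VI. Conclusions

We have extended the two-branch spectrum of the relativistic Bose gas, and its non-relativistic limit, from Gaussian fluctuations to the interacting quantum field. The result holds at every coupling and temperature and in every dimension, with an optimal $c^{-2}$ error that is uniform in the volume. The Higgs branch becomes a Bose polaron. Its center and width are fixed by the local number statistics, and symmetry breaking forces the width to be nonzero.

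The lattice is an essential assumption. Because the bound (29) is polynomial in the parameters, its spacing may tend to zero as a sufficiently small power of $1/c$. The continuum theory at fixed $c$, whose cutoff lies beyond the Compton scale, is not covered. We also do not prove that condensation occurs: Eqs. (29)–(33) hold in any phase, while the upper bound in Eq. (36) assumes a nonzero order parameter.
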